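\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\bul}{\smallskip\noindent$\bullet$\,\,\,}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\title{Two measurements determine a surface with internal holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a connected surface with holes, accessible only along a part $\Gamma_0$ of its boundary. Badanin, Belishev and Korikov proved that the DN map on $\Gamma_0$ determines $M$ up to conformal equivalence if $M$ is compact and oriented and its holes are smooth and either all grounded or all isolated.

We show that two voltages suffice. They are explicit, independent of $M$, and supported in an arbitrary arc. The currents may be read on any arc, even a disjoint one. The surface may be nonorientable and of infinite genus, and the holes may form an arbitrary closed set with unknown grounded and isolated parts. The surface and the boundary condition are determined up to conformal equivalence and removable sets. One voltage does not suffice, even for a single compact surface. A pair of voltages that embeds a circle $\Gamma_0$ as a plane curve through the origin serves all surfaces if and only if the curve is convex. For smooth holes, the same two measurements also determine unknown Robin coefficients.
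\end{abstract}

\noindent{\bf Key words:}\,\,\,electric impedance tomography of surfaces, two measurements, disjoint data, unknown holes, removable sets.

\subsubsection*{About the paper}

\bul A compact surface is determined up to conformal equivalence by its Dirichlet-to-Neumann (DN) map \cite{LU,B}. A part of the boundary suffices if the rest is grounded \cite{LU}. For complete surfaces, nonorientable surfaces, stability, and Schr\"odinger operators, see \cite{LTU,BK1,BK2,CLT}. Badanin, Belishev and Korikov \cite{BBK} recover a compact oriented surface with smooth holes, all grounded or all isolated, from the DN map of one boundary component.

These results use infinitely many measurements. The smallest number known to us for an unknown surface is three. Henkin and Michel \cite[Theorem 1]{HM} determine an oriented bordered surface from three voltages prescribed on the whole boundary. They need an embedding hypothesis which involves the resulting currents, and so depends on the surface. They also remark that the currents may be restricted to a set of positive length in each boundary component.

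In a {\it known} planar conductor, two measurements determine a crack \cite{FV}, finitely many cracks \cite{ADV}, and a large class of closed insulating sets subject to a regularity condition \cite{BB}. They also determine a Robin boundary with its coefficient \cite{Bac,PP}.

\bul We prove that the optimal number for an {\it unknown} surface is two, with no hypothesis on its topology or on the shape of the holes. In place of the algebra of holomorphic functions used in \cite{BBK}, we count how often a given germ of a pair of harmonic functions occurs on the surface. Each measurement yields a transport equation for this multiplicity, and the two equations force it to be constant.

Several ingredients have earlier sources. Continuation of germs of harmonic functions is the method of \cite{LU}. Convex boundary values come from the Rad\'o--Kneser--Choquet theorem \cite[Chapter 3]{D}. Constancy of the multiplicity resembles the valence theorem of Heins \cite{H}. Cracks along current lines appear in \cite{FV}, and the quotient of two potentials is a standard tool for the Robin problem \cite{Bac,PP}.

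\subsubsection*{Statement of problem and results}

\bul Let $(M,g)$ be a smooth connected Riemannian surface with nonempty boundary $\Gamma_0$, and put $\Int M=M\setminus\Gamma_0$. The holes and the inaccessible boundary are regarded as deleted from $M$. Thus $M$ need not be compact or complete, and we assume neither orientability nor finite genus. Put
$$
E(u,v)=\int_M\langle\nabla u,\nabla v\rangle\,dA,\qquad
\mathscr D=\{v\in H^1_{\rm loc}(M)\ |\ E(v,v)<\infty,\ v|_{\Gamma_0}=0\}.
$$
Functions are real, and local regularity on $M$ is meant up to $\Gamma_0$. By the Poincar\'e inequality, $(\mathscr D,E)$ is a Hilbert space.

A {\it condition on the holes} is a closed subspace $V\subset\mathscr D$ which contains $C_c^\infty(\Int M)$ and is {\it solid}:
$$
v\in V,\quad \tilde v\in\mathscr D,\quad |\tilde v|\le|v|\quad\Longrightarrow\quad\tilde v\in V.
$$
For $h\in C_c^\infty(\Gamma_0)$ with an extension $\tilde h\in C_c^\infty(M)$, the potential $u^h$ is the unique solution of
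\begin{equation}\label{problem}
u^h\in\tilde h+V,\qquad E(u^h,v)=0\quad\text{for all }v\in V.
\end{equation}
It is independent of $\tilde h$, harmonic, and smooth up to $\Gamma_0$. The DN map is $\Lambda h=\partial_\nu u^h\,ds$, where $\nu$ is the outward normal. So the current is a density, and it is conformally invariant. When $ds$ is known, as in \cite{BBK}, this is the usual DN map.

The basic example is a {\it surface with smooth holes}. Here $\overline M$ is compact with boundary circles $\Gamma_0,\dots,\Gamma_m$, $m\ge0$, and $M=\overline M\setminus(\Gamma_1\cup\dots\cup\Gamma_m)$. The space $V$ consists of the $H^1$-functions vanishing on $\Gamma_0$ and on some of the other circles (the grounded holes). On the remaining circles (the isolated holes), (\ref{problem}) gives $\partial_\nu u^h=0$.

More generally, let $M$ be the complement of an arbitrary closed set $H$ in a surface, assumed connected, and let $H_0\subset H$ be closed. To ground $H_0$ and isolate the rest, take for $V$ the closure of $\{v\in\mathscr D\,|\,v=0\text{ near }H_0\}$. It is solid: if $v_k\to v$ and $|\tilde v|\le|v|$, then $\max(-|v_k|,\min(\tilde v,|v_k|))\to\tilde v$ weakly.

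We call $M$ {\it finite} if $\Int M$ is conformally equivalent to the interior of a compact surface with smooth boundary. Besides smooth holes, this allows, for instance, finitely many cracks.

\bul A pair $f=(f_1,f_2)\in C_c^\infty(\Gamma_0;\mathbb R^2)$ is {\it convex} if $\Gamma_+:=\{f\ne0\}$ is connected and $f$ maps $\Gamma_+$ bijectively onto $\partial Q\setminus\{0\}$. Here $Q\subset\mathbb R^2$ is a compact convex set with nonempty interior and $0\in\partial Q$. Any relatively compact open arc $\Gamma_+$ carries such a pair, for example
\begin{equation}\label{explicit}
f=(1-\cos\theta,\ \sin\theta)\ \text{ on }\Gamma_+,\qquad f=0\ \text{ elsewhere},
\end{equation}
where $\theta$ is smooth, increases strictly from $0$ to $2\pi$, and is flat at both ends.

A map is {\it conformal} if, in isothermal coordinates, it is locally nonconstant and holomorphic or antiholomorphic. A closed subset $K$ of a surface is {\it removable} if it has zero area and, for each open set $\Omega$, every bounded function in $H^1_{\rm loc}(\Omega\setminus K)$ with finite Dirichlet integral belongs to $H^1_{\rm loc}(\Omega)$; cf.\ \cite{AB}. Discrete sets are removable.

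\begin{Theorem}\label{main}
Let $(M,g,V)$ and $(M',g',V')$ have the same accessible boundary $\Gamma_0$. Let $f$ be a convex pair, let $\Sigma\subset\Gamma_0$ be open and nonempty, and assume that
\begin{equation}\label{data}
\Lambda f_1=\Lambda'f_1,\qquad\Lambda f_2=\Lambda'f_2\qquad\text{on }\Sigma.
\end{equation}
Then there are removable subsets $K$ of $\Int M$ and $K'$ of $\Int M'$, and a conformal diffeomorphism $\phi:\Int M\setminus K\to\Int M'\setminus K'$, such that
\begin{enumerate}
\item near $\Gamma_+\cup\Sigma$ the map $\phi$ extends to a diffeomorphism up to the boundary, which is the identity on $\Gamma_+\cup\Sigma$;
\item $V=\{v'\circ\phi\ |\ v'\in V'\}$.
\end{enumerate}
If $M$ and $M'$ are finite, then $K=K'=\varnothing$.
\end{Theorem}

By 1 and 2, $\phi$ identifies the problems (\ref{problem}) for every $h$ supported in $\Gamma_+\cup\Sigma$. So, for $\Sigma=\Gamma_0$, two measurements determine the whole DN map, and no further measurement can refine the conclusion. Removable sets are unavoidable, since a puncture is invisible.

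The sets $\Gamma_+$ and $\Sigma$ may be disjoint. With currents read as densities, this gives uniqueness in the two-dimensional zero-frequency case of question (Q1) in \cite{DKN}, which is treated there for rotationally symmetric cylinders.

The next theorem concerns the number and the choice of the voltages.

\begin{Theorem}\label{sharp}
\begin{enumerate}
\item For every surface $M$ with smooth holes and every $h\in C^\infty(\Gamma_0)$, there is a surface $M'$ with the same holes which is not homeomorphic to $M$ and satisfies $\Lambda'h=\Lambda h$ on $\Gamma_0$.
\item Let $f$ be a smooth embedding of a circle $\Gamma_0$ onto a nonconvex plane curve. Then (\ref{data}) holds with $\Sigma=\Gamma_0$ for some disc $M$ and some disc $M'$ with an isolated crack.
\end{enumerate}
\end{Theorem}

Thus an embedding of a circle through the origin determines all surfaces if and only if its image is convex. Finally, smooth holes may also be leaky.

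\begin{Theorem}\label{robin}
Let $M$ and $M'$ have smooth holes. Suppose that each hole is either grounded or carries a condition $\partial_\nu u+\lambda u=0$ with a smooth function $\lambda\ge0$ (respectively, $\lambda'\ge0$). If (\ref{data}) holds for a convex pair, then there is a conformal diffeomorphism $\overline M\to\overline{M'}$ which is the identity on $\Gamma_+\cup\Sigma$, preserves the grounded holes, and takes $\lambda\,ds$ to $\lambda'ds'$.
\end{Theorem}

We do not treat Robin conditions on rough holes, and we prove the necessity of convexity only for embeddings of a circle.

\subsubsection*{Preliminaries}

\bul Fix a convex pair $f$ and put $U=(u_1,u_2):=(u^{f_1},u^{f_2})$. After a linear change of $f$, we may assume that $Q\subset\{q_1\ge0\}$. The functions $1,u_1,u_2$ are linearly independent, because $\partial Q$ does not lie in a line.

We will use the condition on the holes through the implication
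\begin{equation}\label{test}
v\in\mathscr D,\quad|v|\le C|U|\quad\Longrightarrow\quad v\in V,\quad E(u_1,v)=E(u_2,v)=0.
\end{equation}
To check it, take $\zeta\in C_c^\infty(M;[0,1])$ equal to $1$ on the supports of $\tilde f_1,\tilde f_2$. The function $\zeta v$ has compact support and zero trace, so it lies in $V$. The function $(1-\zeta)v$ is dominated by $C(|u_1-\tilde f_1|+|u_2-\tilde f_2|)\in V$.

Call $a\in\Gamma_+$ {\it exposed} if some supporting line meets $Q$ only at $f(a)$. A point where $|f|$ is maximal is exposed.

\begin{Lemma}\label{max}
\begin{enumerate}
\item $U(\Int M)\subset\Int Q$. In particular, $U$ is bounded and $u_1>0$ in $\Int M$.
\item If $a$ is exposed and $U(y_k)\to f(a)$, then $y_k\to a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\bf 1.} Let $\ell$ be a nonconstant affine function with $\ell\ge0$ on $Q$. Then $v=\min(\ell(U),0)$ lies in $\mathscr D$, and $|v|\le|\ell(U)-\ell(0)|$ since $\ell(0)\ge0$. By (\ref{test}), $E(v,v)=E(\ell(U),v)=0$. Hence $\ell(U)\ge0$, and the strong maximum principle gives $\ell(U)>0$ in $\Int M$.

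{\bf 2.} Choose $\ell$ vanishing on $Q$ only at $f(a)$. Then $\ell(U)$ vanishes only at $a$, and it equals $\ell(0)>0$ on $\Gamma_0\setminus\supp f$. Given a relatively compact open neighbourhood $B$ of $a$, choose $\delta\in(0,\ell(0))$ with $\ell(U)>\delta$ on $(\overline B\cup\Gamma_0)\setminus B$. Let $v=\min(\ell(U)-\delta,0)$ outside $B$ and $v=0$ in $B$. Again (\ref{test}) applies and gives $v=0$. Thus $\ell(U)\ge\delta$ outside $B$.
\end{proof}

\bul The potentials supply boundary charts. Let $a\in\Gamma_0$, and choose $\ell$ as above with $\ell(f(a))=0$. The function $\xi=\ell(U)$ has a minimum at $a$, so $\partial_\nu\xi(a)<0$ by the Hopf lemma. Let $\eta$ be its harmonic conjugate near $a$, with $\eta(a)=0$ and with the sign chosen so that $\eta$ increases in a fixed direction of $\Gamma_0$. Then $w=(\xi,\eta)$ maps a neighbourhood of $a$ conformally and diffeomorphically onto a set
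\begin{equation}\label{chart}
\{|\eta|<r,\ \ \kappa(\eta)\le\xi<\rho\},
\end{equation}
where $\kappa<\rho$ is smooth and its graph corresponds to $\Gamma_0$. Along $\Gamma_0$ we have
\begin{equation}\label{trace}
\xi=\ell(f),\qquad d\eta=-\partial_\nu\xi\,ds .
\end{equation}
For two surfaces we always take the same $\ell,r,\rho$.

\subsubsection*{Sheets and matches}

\bul A {\it sheet} is a connected Riemannian surface $X$ without boundary, together with a pair of harmonic functions $P=(p_1,p_2):X\to\Int Q$ such that $1,p_1,p_2$ are linearly independent. By Lemma \ref{max}, $(\Int M,U)$ is a sheet.

A {\it match} from a sheet $(Y,R)$ to a sheet $(X,P)$ is a germ, at a point $y\in Y$, of a conformal map $\chi$ into $X$ such that $P\circ\chi=R$. We call $y$ its {\it base} and $\chi(y)$ its {\it value}. A sheet is {\it simple} if all its matches to itself are germs of the identity.

A match from a simple sheet is invertible. Otherwise it has the form $z^k$, $k\ge2$, in suitable coordinates, and the rotation through $2\pi/k$ is a nontrivial self-match. Two invertible matches with the same base, or with the same value, differ by a self-match. Consequently, {\it all matches from one simple sheet to another are the germs of a single conformal diffeomorphism between open subsets.}

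\bul Consider two surfaces $M,M'$ with the same $\Gamma_0$ and $f$. Call $a\in\Gamma_0$ a {\it common point} if there is a conformal diffeomorphism $\chi$ between neighbourhoods of $a$ in $M$ and in $M'$ which is the identity on $\Gamma_0$ and satisfies $U'\circ\chi=U$.

\begin{Lemma}\label{cauchy}
If (\ref{data}) holds, then every $a\in\Sigma$ is a common point.
\end{Lemma}

\begin{proof}
By (\ref{trace}), the charts $w$ and $w'$ agree on $\Gamma_0$ near $a$. So they have the same image (\ref{chart}) for small $r$, and $\chi=(w')^{-1}\circ w$ is the identity on $\Gamma_0$. The harmonic pairs $U'\circ\chi$ and $U$ have the same Cauchy data on an arc, and therefore coincide.
\end{proof}

\begin{Lemma}\label{bdry}
Every $a\in\Gamma_+$ has neighbourhoods $\Omega\subset M$ and $\Omega'\subset M'$ with the following property. If a match has its base in $\Omega$ and its value in $\Omega'$, then $a$ is a common point; when $M'=M$, this match is the identity. Moreover, if one point of $\Gamma_+$ is common, then all are.
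\end{Lemma}

\begin{proof}
Take charts (\ref{chart}) whose boundary arcs lie in $\Gamma_+$, and define $\Omega,\Omega'$ by $|\eta|<r/4$. A match is conformal and preserves $\xi$. So in these charts it is $\sigma(\xi,\eta)=(\xi,\pm\eta+c)$, with $|c|<r/2$. By analyticity, $U'\circ\sigma=U$ on the connected set
$$
\{|\eta|<r/4,\ \ \max(\kappa(\eta),\kappa'(\pm\eta+c))<\xi<\rho\},
$$
and by continuity also on its left boundary. Both $U$ and $U'$ take values in $\partial Q$ exactly on $\Gamma_0$. Hence $\kappa(\eta)=\kappa'(\pm\eta+c)$ for $|\eta|<r/4$. Thus $\sigma$ maps $\Omega$ diffeomorphically onto an open subset of $M'$, and $f\circ\sigma=f$ on $\Omega\cap\Gamma_0$. Since $f$ is injective on $\Gamma_+$, the map $\sigma$ fixes this arc pointwise, and $a$ is common. If $M'=M$, this says that $\pm\eta+c\equiv\eta$.

The set of common points is open. By what was just proved, it is also closed in the connected set $\Gamma_+$.
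\end{proof}

\bul Let $(X,P)$ be any sheet. Away from the discrete set $\{dp_1=0\}$ we use conformal coordinates $z=\xi+i\eta$ with $\xi=p_1$, and the Euclidean metric in them. The harmonic function
$$
b:=\partial_\eta p_2
$$
is not identically zero, since otherwise $p_2$ would be an affine function of $p_1$.

An open coordinate square $D$ with sides parallel to the axes is {\it good} if there is no real $c\ne0$ such that $P(z+ic)=P(z)$ on a nonempty open subset of $D\cap(D-ic)$. All sufficiently small squares about a given point are good. Indeed, otherwise analyticity would give periods $ic_k\to0$ in a fixed square, and then $b\equiv0$.

\begin{Lemma}\label{local}
Let $D\subset X$ be a good square and let $L\subset D$ be compact. Each point of $\Int M$ lies in a disc $B$ such that every match with base in $B$ and value in $L$ extends to a conformal map $\chi:B\to D$ with $P\circ\chi=U$. There are at most two conformal maps $B\to D$ with $P\circ\chi=U$, and each of them multiplies lengths by $|\nabla u_1|$.
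\end{Lemma}

\begin{proof}
Let $\omega=u_1+iu_1^\dag$, where $u_1^\dag$ is a local harmonic conjugate. Choose $B$ so that ${\rm diam}\,\omega(B)<{\rm dist}(L,\partial D)$. A match has real part $u_1$, so it equals $\omega+ic$ or $\overline\omega+ic$ with real $c$. If its value is in $L$, this formula defines a map $B\to D$, and $P\circ\chi=U$ persists by analyticity. Two different maps of the same form would give a period of $P$, which is excluded in a good square.
\end{proof}

\subsubsection*{Multiplicity}

\bul For $x\in X$, let $n(x)\in\{0,1,\dots,\infty\}$ be the number of matches from $\Int M$ to $X$ with value $x$. Conformal maps are open, and distinct analytic germs remain distinct at nearby points. Hence $n$ is lower semicontinuous.

For a good square $D$ and $\varphi\in C_c^\infty(D)$, put
$$
(T\varphi)(y)=\sum_\chi\varphi(\chi(y)),\qquad y\in\Int M,
$$
the sum being over the matches with base $y$ and value in $D$. By Lemma \ref{local}, $T\varphi$ is locally a sum of at most two functions $\varphi\circ\chi$. So it is smooth and bounded, and $|\nabla T\varphi|\le C|\nabla u_1|$. It vanishes unless $U(y)$ lies in $P(\supp\varphi)$, a compact subset of $\Int Q$. Therefore it vanishes near $\Gamma_0$, and
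\begin{equation}\label{adm}
T\varphi\in\mathscr D,\qquad|T\varphi|\le C|U|.
\end{equation}

The matches with values in $D$ form a surface covered by countably many charts $(B,\chi)$. The base map of this surface is a local diffeomorphism and is at most two-to-one. The value map is conformal and has $n(x)$ preimages over $x$. Changing variables, we get $\int_Dn\,d\xi d\eta\le2E(u_1,u_1)$, so that $n\in L^1(D)$. In the same way, by conformal invariance,
\begin{equation}\label{area}
E(u_j,T\varphi)=\int_Dn\,\langle\nabla p_j,\nabla\varphi\rangle\,d\xi d\eta,\qquad j=1,2.
\end{equation}

\begin{Lemma}\label{const}
There is an integer $n_*$ such that $n=n_*$ almost everywhere and $n\le n_*$ everywhere on $X$.
\end{Lemma}

\begin{proof}
By (\ref{test}) and (\ref{adm}), both integrals (\ref{area}) vanish. Since the $p_j$ are harmonic and $p_1=\xi$, this means that
$$
\partial_\xi n=0,\qquad b\,\partial_\eta n=0
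$$
in the sense of distributions on $D$. By the first equation, $n=n_0(\eta)$ almost everywhere.

Call a horizontal chord of $D$ a {\it mirror} if $b$ vanishes on it identically. Mirrors do not accumulate in $D$, since $b\not\equiv0$ is analytic. By the second equation, $n_0$ is locally constant away from the heights of the mirrors. On a mirror we have $\partial_\eta P=0$, so nearby $P$ is invariant under reflection in it. This reflection is a self-match of $X$, and so it preserves $n$. Hence $n_0$ has the same value on both sides, and $n$ is almost everywhere constant on $D$.

Good squares cover the connected set $X\setminus\{dp_1=0\}$, so the constant is the same for all of them. The inequality follows from semicontinuity.
\end{proof}

\begin{Lemma}\label{simple}
The sheet $(\Int M,U)$ is simple.
\end{Lemma}

\begin{proof}
Take $X=\Int M$ and an exposed point $a$. If the value of a match is close to $a$, then so is its base, by Lemma \ref{max}. By Lemma \ref{bdry}, such a match is the identity. Thus $n=1$ on a nonempty open set. Lemma \ref{const} gives $n\le1$ everywhere, which leaves room only for the identity germs.
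\end{proof}

\bul The same two transport equations control the points of $X$ that are not matched.

\begin{prop}\label{embed}
Let $X$ be a simple sheet which admits a match from $\Int M$. Then all such matches are the germs of a conformal diffeomorphism $\phi$ from an open subset of $\Int M$ onto $X\setminus K$, where $K$ is removable. If $M$ is finite, then $K=\varnothing$.
\end{prop}

\begin{proof}
Both sheets are simple, so $\phi$ exists and $n$ is the indicator function of its image $X\setminus K$. By Lemma \ref{const}, the closed set $K$ has zero area.

{\bf a)} {\it Removability.} Let $\Omega\subset X$ be open, and let $v\in H^1_{\rm loc}(\Omega\setminus K)$ be bounded, with gradient $G\in L^2$. Take a good square $D\subset\Omega$ and $\varphi\in C_c^\infty(D)$. Put $\tilde v=(\varphi v)\circ\phi$ on $\phi^{-1}(D)$ and $\tilde v=0$ elsewhere. Apply Lemma \ref{local} with $L=\supp\varphi$. On each of its discs $B$, either $\tilde v=0$ or $\phi$ is defined everywhere with values in $D$. Hence $\tilde v\in H^1_{\rm loc}(\Int M)$. Its Dirichlet integral is finite by conformal invariance, and it satisfies (\ref{adm}) for the same reason as $T\varphi$. So
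\begin{equation}\label{vtilde}
E(u_j,\tilde v)=0,\qquad j=1,2.
\end{equation}
Since $K$ has zero area, this reads $\int_D\langle\nabla p_j,v\nabla\varphi+\varphi G\rangle\,d\xi d\eta=0$. That is,
$$
\partial_\xi v=G_1,\qquad b\,(\partial_\eta v-G_2)=0
$$
in the sense of distributions on $D$.

Thus $v\in H^1_{\rm loc}$ where $b\ne0$. Near a point with $b=0$ and $\partial_\xi b\ne0$, the zero set of $b$ is a smooth graph over the $\eta$-axis, and $v$ is in $H^1$ on each side. A jump across the graph would give $\partial_\xi v$ a singular part. So there is no jump, and $v\in H^1$ near this point too.

The remaining analytic set $\{b=\partial_\xi b=0\}$ is discrete. Otherwise it contains an arc, which is horizontal because the zeros of $\nabla b$ are isolated. This would give a mirror, whereas $X$ is simple. Discrete sets are removable, so $v\in H^1_{\rm loc}(D)$. For the same reason the zeros of $dp_1$ are harmless, and $v\in H^1_{\rm loc}(\Omega)$.

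{\bf b)} {\it The finite case.} Identify $\Int M$ with the interior of a compact bordered surface, and let $N$ be the orientation cover of the latter. On the Schottky double of $N$ choose a meromorphic function $F$ which has no poles in $N$ and is nonconstant on each component.

Let $D$ be a small oriented disc about a point $x\in X$. The set $D\setminus K$ is connected, as one sees by applying removability to the indicator function of a component. Lift $\phi^{-1}$ to an injective holomorphic map $\psi:D\setminus K\to N$. The function $F\circ\psi$ is bounded and has finite Dirichlet integral. By removability and Weyl's lemma, it extends holomorphically to $D$.

The cluster set of $\psi$ at $x$ therefore lies in a fibre of $F$, which is finite. It is also a decreasing intersection of compact connected sets, so it is a single point. Now shrink $D$ and repeat the argument with a local coordinate at that point in place of $F$. This extends $\psi$ to a holomorphic map of $D$ into the double, with values in $N$. Being open, it avoids $\partial N$. Its projection is a match from $X$ to $\Int M$ with base $x$, and this match is invertible since $X$ is simple. Hence $x\notin K$.
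\end{proof}

\subsubsection*{Determination of $\{M,g\}$}

\begin{proof}[Proof of Theorem \ref{main}]
The sheets $\Int M$ and $\Int M'$ are simple by Lemma \ref{simple}, and there is a match between them by Lemma \ref{cauchy}. Apply Proposition \ref{embed} in both directions. The two resulting maps are mutually inverse. This gives $K$, $K'$ and $\phi$ with $U'\circ\phi=U$, as well as the assertion on finite surfaces.

{\bf 1.} Let $a$ be exposed. The image of $\phi$ is dense, so it contains points $x_k\to a$, and $\phi^{-1}(x_k)\to a$ by Lemma \ref{max}. By Lemma \ref{bdry}, all points of $\Gamma_+$ are common. So are the points of $\Sigma$, by Lemma \ref{cauchy}. The interior germs of the corresponding local diffeomorphisms are matches, so these diffeomorphisms extend $\phi$.

{\bf 2.} By symmetry and solidity, it suffices to show that $v\circ\phi^{-1}\in V'$ for nonnegative $v\in V$. Put $v_k=\min(v,ku_1)\in V$ and $r_k=v-v_k=(v-ku_1)^+$. Since $E(u_1,r_k)=0$, we have $E(r_k,r_k)=E(v-ku_1,r_k)=E(v,r_k)$. As $u_1>0$, it follows that
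\begin{equation}\label{dense}
E(r_k,r_k)\le\int_{\{v>ku_1\}}|\nabla v|^2\,dA\to0\qquad(k\to\infty).
\end{equation}
The function $v_k'=v_k\circ\phi^{-1}$ is bounded and has finite Dirichlet integral. Since $K'$ is removable, it lies in $H^1_{\rm loc}(\Int M')$, and hence in $H^1_{\rm loc}(M')$. Its trace vanishes on $\Gamma_+$ by assertion 1, and on $\Gamma_0\setminus\Gamma_+$ because $0\le v_k'\le ku_1'$. By (\ref{test}), $v_k'\in V'$. By (\ref{dense}) and conformal invariance, the $v_k'$ converge in $V'$, and their limit is $v\circ\phi^{-1}$.
\end{proof}

\bul Suppose that $M$ and $M'$ are the complements of closed sets $H$ and $H'$ in the same known surface. The map $\phi$ fixes an arc and has a connected domain, so it is the identity. Thus $H'\setminus H$ and $H\setminus H'$ are removable in $\Int M$ and $\Int M'$, respectively. In this sense, two measurements identify arbitrary closed defects.

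\bul For a finite surface and the pair (\ref{explicit}), the proof yields a copy of $M$ as follows.

\smallskip
{\it Step 1.} Near a point of $\Sigma$, the data and (\ref{trace}) give the curve $w(\Gamma_0)$ and the Cauchy data of $U\circ w^{-1}$ on it. Solving the Cauchy problem to the right of this curve gives a small simple sheet $X_0$.

\smallskip
{\it Step 2.} Take all simple sheets which admit a match from $X_0$, and glue them along their matches. By Proposition \ref{embed}, each of them embeds in $\Int M$, and $\Int M$ is one of them. The result is a copy of $(\Int M,U)$.

\smallskip
{\it Step 3.} Attach $a\in\Gamma_+$ as the limit of the sequences along which $U\to f(a)$. Lemma \ref{max} applies, since every point of $\Gamma_+$ is exposed.

\smallskip
{\it Step 4.} By (\ref{test}) and (\ref{dense}), $V$ is the closure of the set of finite-energy functions which vanish on $\Gamma_+$ and are dominated by a multiple of $u_1$. In particular, a smooth hole is grounded exactly when $u_1$ vanishes on it.

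\subsubsection*{Counterexamples}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\bf 1.} Choose an interior disc with a conformal coordinate $z$, centred at $z=0$, in which $u^h$ is an affine function of $\Re z$. Cut along the two segments $[-\varepsilon,\varepsilon]\pm i\varepsilon$. Glue the upper bank of each to the lower bank of the other by vertical translation. This classical operation lowers the Euler characteristic by $2$.

The conformal structure extends over the two points formed by the endpoints: a local coordinate there is the square root of $z$ minus its value at the endpoint. Take a smooth metric in this conformal class which equals $g$ outside the disc. Vertical translations preserve $\Re z$, so $u^h$ remains harmonic on the new surface. Nothing has changed near the boundary, whence $\Lambda'h=\Lambda h$.

{\bf 2.} Constants solve the problem with isolated holes, so we may change $f$ by an affine map. Some boundary point of the convex hull does not lie on the curve. We may therefore assume that $f_2\ge0$, that $f$ never vanishes, and that the curve contains points $(\alpha_\pm,0)$ with $\alpha_-<0<\alpha_+$. Put
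$$
R=f_2+\varepsilon f_1^2+\tau f_1,\qquad\mu(\varepsilon,\tau)=\min_{\Gamma_0}R.
$$
We claim that for some $\varepsilon>0$ and $\tau$ there are exactly two minimum points, both nondegenerate.

Fix $\delta>0$ so small that $f_1\ne0$ at the minimum points whenever $|\varepsilon|,|\tau|\le\delta$. For small $\varepsilon>0$, all minimum points have $f_1<0$ when $\tau=\delta$, and $f_1>0$ when $\tau=-\delta$. The sets of $\tau\in[-\delta,\delta]$ for which a given sign occurs are closed, so they meet. Thus for each small $\varepsilon>0$ some $\tau(\varepsilon)$ gives at least two minimum points.

The function $\mu$ is concave, and each minimum point yields its supergradient $(f_1^2,f_1)$. Distinct minimum points have distinct values of $f_1$, since $f$ is injective. So three of them give a superdifferential with nonempty interior. For different $(\varepsilon,\tau)$ these interiors are disjoint, so this happens for at most countably many $(\varepsilon,\tau)$.

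At a minimum point $df_1\ne0$, since $f$ is an immersion. So locally $f_2=F(f_1)$. At a degenerate minimum $F''=-2\varepsilon$ and $F'''=0$. By Sard's theorem, this occurs only for a null set of $\varepsilon$. The claim follows.

For such $\varepsilon,\tau$ we can write $R-\mu=\varepsilon\sigma^2$, where $\sigma\in C^\infty(\Gamma_0)$ changes sign at its two zeros. The harmonic pair
$$
P(\xi,\eta)=\bigl(\xi,\ \mu-\tau\xi+\varepsilon(\eta^2-\xi^2)\bigr)
$$
satisfies $P(f_1,\sigma)=f$. Hence $(f_1,\sigma)$ embeds $\Gamma_0$ as the boundary of a smooth planar disc $M$, on which $U=P$. The interior of $M$ meets the axis $\eta=0$, where $\partial_\eta P=0$. Delete a short closed segment of this axis from $\Int M$ and isolate it. The potentials are still $P$, so the currents are unchanged.
\end{proof}

\subsubsection*{Holes with Robin condition}

Here only one transport equation survives, and compactness makes up for the other.

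\begin{proof}[Proof of Theorem \ref{robin}]
{\bf a)} The pair $U$ is smooth on $\overline M$. Let $\Gamma_R$ be the union of the Robin circles, and let $\ell$ be as in Lemma \ref{max}. The function $\ell(U)$ cannot attain a nonpositive minimum in $\Int M$. Nor can it on $\Gamma_R$, where we would have $\partial_\nu\ell(U)=\lambda(\ell(0)-\ell(U))\ge0$, contrary to the Hopf lemma. So $U(\Int M\cup\Gamma_R)\subset\Int Q$.

By compactness, the second part of Lemma \ref{max} now holds for every $a\in\Gamma_+$. Lemmas \ref{cauchy}--\ref{local} and formula (\ref{area}) remain valid with the same proofs. In place of (\ref{test}) we have
\begin{equation}\label{green}
E(u_j,v)=-\int_{\Gamma_R}\lambda u_jv\,ds
\end{equation}
for all $v\in H^1(\overline M)$ vanishing on $\Gamma_0$ and on the grounded holes. The functions $T\varphi$ are of this kind.

{\bf b)} Take $(X,P)=(\Int M',U')$ and put
$$
J=p_1\nabla p_2-p_2\nabla p_1=|P|^2\nabla\vartheta,\qquad\vartheta=\arctan(p_2/p_1).
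$$
Then ${\rm div}\,J=0$. The zeros of $J$ are isolated. Indeed, let $p=p_2-cp_1$ vanish at a given point $z=0$, to order $k$. Then $J=p_1\nabla p-p\nabla p_1$, whose length is comparable to $|z|^{k-1}$.

By (\ref{green}), $E(u_2,u_1T\varphi)=E(u_1,u_2T\varphi)$. Changing variables as in (\ref{area}), we obtain $\langle J,\nabla n\rangle=0$ on good squares. So in flow boxes of $J$ the function $n$ is almost everywhere independent of the time variable. The same holds for any bounded function $\beta$ of $n$. Thus ${\rm div}(\beta J)=0$ off a discrete set, and then on all of $X$, because $\beta J$ is bounded.

We claim that {\it if $\beta\ge0$ vanishes near $\Gamma_+$, then $\beta=0$ almost everywhere.} Let $t$ be the distance to $\partial\overline{M'}$. Put $\zeta_\varepsilon=\zeta(t/\varepsilon)$, where $\zeta$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. Testing with $\vartheta\zeta_\varepsilon$ gives
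$$
\int_X\beta\zeta_\varepsilon|P|^2|\nabla\vartheta|^2\,dA=-\int_X\beta\vartheta\,\langle J,\nabla\zeta_\varepsilon\rangle\,dA
\le C\int_{\partial\overline{M'}}\ \sup_{0<t<\varepsilon}\beta\,|\langle J,\nabla t\rangle|\,ds .
$$
The last integrand is bounded and tends to zero at every boundary point. On $\Gamma_+$ this is the assumption, and elsewhere $\langle J,\nu\rangle=0$ by the boundary conditions. Since $\nabla\vartheta\ne0$ almost everywhere, the claim follows.

{\bf c)} First let $M'=M$. By a) and Lemma \ref{bdry}, $n=1$ near $\Gamma_+$. The claim with $\beta=\min(n-1,1)$, together with semicontinuity, gives $n\equiv1$. So $\Int M$ is simple, and likewise $\Int M'$.

For the two given surfaces, the matches now form a diffeomorphism $\phi$, and $n$ is the indicator function of its image. This image is nonempty by Lemma \ref{cauchy}. By the claim with $\beta=n$, it accumulates at a point of $\Gamma_+$. By a) and Lemma \ref{bdry}, all points of $\Gamma_+$ are common. The claim with $\beta=1-n$ then gives $n=1$ almost everywhere.

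Hence $E(u_1,T\varphi)=0$ by (\ref{area}). Since $u_1>0$ on $\Gamma_R$, (\ref{green}) shows that $\lambda\,T\varphi=0$ on $\Gamma_R$ for every $\varphi\ge0$. Each function $\tilde v$ in the proof of Proposition \ref{embed} is dominated by such a $T\varphi$. So (\ref{vtilde}) holds, and the rest of that proof applies unchanged.

Therefore $\phi$ maps onto $\Int M'$, and by symmetry it is defined on all of $\Int M$. A conformal diffeomorphism between the interiors of smooth compact surfaces extends smoothly to their boundaries. Finally, $u_1'\circ\phi=u_1$. The grounded holes are exactly those on which $u_1=0$, and on the others $\lambda\,ds=-u_1^{-1}\partial_\nu u_1\,ds$.
\end{proof}

\end{document}
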